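\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{constr}[prop]{Construction}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}
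\newcommand{\cP}{\mathcal P}

\title{A Characterisation of the Fields with Surjective Universal Torsor Evaluation Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the homogeneous spaces $X=G/H$, with $G$ and $H$ connected linear groups, over a field $K$ of characteristic zero. The universal torsor on a smooth compactification $X_c$ defines an evaluation map $X_c(K)\to \Hh^1(K,S)$. It is surjective over `good' fields by a theorem of Colliot-Thélène and Kunyavski\u{\i}, and Pirani found some fields over which its restriction to $X(K)$ can fail to be surjective. We determine all the fields over which either map is always surjective. The non-real ones are exactly the good fields, and the real ones are exactly their analogues with respect to the space of orderings. We also solve the same problem for $G=SL_n$. Finally, over $k(t)$ and $k((t))$, for any $l$-adic field $k$, we construct spaces whose evaluation map is zero and has a prescribed finite abelian group as its target.
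\end{abstract}

\section*{Introduction}

Let $K$ be a field of characteristic zero. By a homogeneous space we mean a quotient $X=G/H$ of a connected linear $K$-group by a connected closed subgroup. Choose a smooth compactification $X_c$, and let $S$ be the torus with character module $\Pic(\overline{X_c})$. This torus is flasque \cite[Théorème 5.1]{CTK}. Taking fibres of the universal $S$-torsor that is trivial over the base point $[1_G]$ gives maps
$$\ev:X(K)\longrightarrow \Hh^1(K,S),\qquad \ev_c:X_c(K)\longrightarrow \Hh^1(K,S).$$
They are constant on the classes of Manin's $R$-equivalence, so their surjectivity bounds the number of these classes from below.

For tori, $\ev$ is surjective over every field, by work of Colliot-Thélène and Sansuc \cite{CTS77}. For connected linear groups, Colliot-Thélène \cite{CT} proved surjectivity when $K$ is \emph{good}. This means that $\mathrm{cd}(K)\le 2$, that period and index agree over all finite extensions of $K$, and that torsors under simply connected semi-simple groups are trivial. For homogeneous spaces over good fields, $\ev_c$ is surjective by Colliot-Thélène and Kunyavski\u{\i} \cite[Théorème 6.1]{CTK}, and so is $\ev$ (see \cite{Pi2}).

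In the other direction, Pirani \cite{Pi1} gave two examples in which $\ev$ is not surjective. The first is defined over a very large field of cohomological dimension $2$, built for the purpose. The second is defined over $k((t))$, where $k$ is an $l$-adic field containing $\mu_p$ but not $\mu_{p^2}$ for an odd prime $p$. There $\ev$ is zero and $\Hh^1(K,S)\simeq\Z/p\Z$. He left open whether $\ev_c$ can fail to be surjective in cohomological dimension $2$.

We decide the question for every field of characteristic zero. Let $\Omega_K$ be the space of orderings of $K$, and let $K_\xi$ be the real closure at $\xi\in\Omega_K$. We write $\Hh^1_\infty(K,G)$ for the set of locally constant families in $\prod_\xi \Hh^1(K_\xi,G)$ (see Subsection \ref{sub:orderings}). It is a point if $K$ is non-real. We call $K$ \emph{virtually good} if the following conditions hold:
\begin{itemize}
\item[(CD)] the cohomological dimension of $K(\sqrt{-1})$ is at most $2$;
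\item[(PI)] period equals index for central simple algebras over all finite extensions of $K$;
\item[(HP)] the map $\Hh^1(K,G)\to\Hh^1_\infty(K,G)$ is bijective for all simply connected semi-simple $K$-groups $G$.
\end{itemize}
A non-real field is virtually good if and only if it is good. Our main result is the following.

\begin{thmintro}\label{thm1}
For a field $K$ of characteristic zero, the following are equivalent:
\begin{itemize}
\item $\ev$ is surjective for all homogeneous spaces over $K$;
\item $\ev_c$ is surjective for all homogeneous spaces over $K$;
\item $K$ is virtually good.
\end{itemize}
\end{thmintro}

So, for non-real fields, each of the three hypotheses of Colliot-Thélène and Kunyavski\u{\i} is necessary. In particular, $\ev_c$ fails to be surjective for some $X$ over \emph{every} field of cohomological dimension $2$ that is not good, which answers Pirani's question. We do not prove Serre's Conjecture II. For non-real fields satisfying (CD) and (PI), the theorem shows that its remaining case, type $E_8$, is equivalent to the surjectivity of all evaluation maps.

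For quotients of $SL_n$ the answer does not involve that conjecture. It uses instead the strong approximation property for orderings, which is vacuous for non-real fields:
\begin{itemize}
\item[(SAP)] for every finite extension $L$ of $K$, every continuous function $\Omega_L\to\{\pm1\}$ is the sign of an element of $L^*$.
\end{itemize}

\begin{thmintro}\label{thm2}
The map $\ev$ (equivalently, $\ev_c$) is surjective for all homogeneous spaces of the form $SL_n/H$ over $K$ if and only if $K$ satisfies \emph{(CD)}, \emph{(PI)} and \emph{(SAP)}.
\end{thmintro}

For instance, surjectivity fails over $\Q(t)$, $\mathbb R(x,y)$ and $\mathbb C(x,y,z)$. The two theorems describe different classes of fields (Example \ref{ex:hahn}). In Section \ref{sec:examples} we also strengthen Pirani's second example.

\begin{thmintro}\label{thm3}
Let $k$ be a field of characteristic zero, let $F$ be a flasque $k$-torus, and let $K$ be $k(t)$ or $k((t))$. There is a homogeneous space over $K$ such that $\Hh^1(K,S)\simeq \Hh^1(k,F)$ and $\ev_c$ is zero. If $k$ is any $l$-adic field, every finite abelian group occurs as $\Hh^1(K,S)$ in this way.
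\end{thmintro}

Pirani's stabilizers are central products whose maximal toric quotient is flasque, and we borrow this construction. The difficulty is to find enough torsors under flasque tori without enlarging the field. The next result, proved in Section \ref{sec:flasque}, supplies them.

\begin{thmintro}\label{thm4}
Let $T$ be a $K$-torus and $a\in\Hh^1(K,T)$. The class $a$ vanishes over all real closures of $K$ if and only if it lies in the image of $\Hh^1(K,F)$ for some homomorphism $F\to T$ from a flasque torus.
\end{thmintro}

The conditions in Theorems \ref{thm1} and \ref{thm2} are shown to be sufficient in Section \ref{sec:suff}, and necessary in Sections \ref{sec:SL} and \ref{sec:HP}.

\subsection*{Notations}

We write $\Gamma_K=\Gal(\overline K/K)$ and $i=\sqrt{-1}$. A field is real if it has an ordering. The characters and cocharacters of a torus $T$ are $\widehat T$ and $T_*$. A torus is flasque if $\Hh^1(\Lambda,T_*)=0$ for all open subgroups $\Lambda\subset\Gamma_K$, and quasi-trivial if $\widehat T$ is a permutation module.

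Reductive groups are connected, and simply connected groups are semi-simple. We denote by $H^{\tor}$ the maximal toric quotient of a connected linear group $H$. If $H$ is reductive, $H^{\sss}$ and $H^{\ad}$ are its derived and adjoint groups. A connected linear group $G$ is quasi-trivial if $G^{\tor}$ is quasi-trivial and the derived group of its maximal reductive quotient is simply connected.

We use twisting and the exact sequences of non-abelian cohomology as in \cite[I.5]{Ser}. By a theorem of Serre, (CD) implies that all non-real finite extensions of $K$ have cohomological dimension at most $2$ (see \cite[II.4.1]{Ser}).

\section{Preliminary results}

In this section we translate the problem into Galois cohomology and collect the tools for handling orderings.

\subsection{A criterion for surjectivity}

Every group $A$ of multiplicative type has a flasque resolution $1\to A\to S_0\to P\to 1$, with $S_0$ a flasque torus and $P$ a quasi-trivial torus \cite[Lemma 0.6]{CTS87}. The first assertion below comes from \cite{CTK} and \cite{Pi2}. We recall its proof, since the second assertion depends on it.

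\begin{prop}\label{prop:ev}
Let $X=G/H$ with $G$ quasi-trivial, and let $1\to H^{\tor}\to S_0\to P\to1$ be a flasque resolution. There is an isomorphism $\Hh^1(K,S)\simeq\Hh^1(K,S_0)$ that identifies $\ev$ with the composite
$$X(K)\longrightarrow\Hh^1(K,H)\longrightarrow\Hh^1(K,S_0).$$
Moreover, $\ev$ and $\ev_c$ have the same image.
\end{prop}

\begin{proof}
Let $Y_c\to X_c$ be the universal torsor, let $Y$ be its restriction to $X$, and let $Y_0=(G\times S_0)/H$ be the $S_0$-torsor over $X$ induced by $G\to X$. Both $\overline Y$ and $\overline{Y_0}$ have trivial Picard group, and their units modulo constants form permutation modules. For $Y$, see \cite[Propositions 1.2 and 5.1]{CT}. For $Y_0$, Sansuc's sequence \cite[Proposition 1.2]{CTK} identifies these two groups with the cokernel and the kernel of $\widehat G\oplus\widehat{S_0}\to\widehat H$. This map is onto, and its kernel is an extension of $\widehat G$ by $\widehat P$, which splits.

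Over such varieties, torsors under flasque tori are constant \cite[Proposition 1.3]{CT}. As $Y$ and $Y_0$ have $K$-points over $[1_G]$, there are $X$-morphisms $u:Y\to Y_0$ and $v:Y_0\to Y$. By Rosenlicht's lemma they are equivariant for homomorphisms $\phi:S\to S_0$ and $\psi:S_0\to S$. Write $vu(y)=w(y)y$, with $w:Y\to S$. Then $w(sy)=\psi\phi(s)s^{-1}w(y)$, so on characters $\psi\phi-1$ factors through $\overline K[Y]^*/\overline K^*$. By Hilbert 90, $\psi\phi$ is the identity on $\Hh^1(K,S)$. The same argument applies to $\phi\psi$, so $\phi_*$ is the required isomorphism.

Now let $x\in X_c(K)$. Twist the torsor $\phi_*Y_c$ so that its fibre over $x$ becomes trivial. We get a smooth variety with a $K$-point. Its open part over $X$ is a twist of $Y_0$, on which $G\times S_0$ acts transitively. By Florence's theorem \cite{Flo}, a variety with a transitive group action over a perfect field has a rational point if it is birational to a variety with a smooth rational point. So this open part has a $K$-point, and its image $x'\in X(K)$ satisfies $\ev(x')=\ev_c(x)$.
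\end{proof}

Every homogeneous space can be written as $G/H$ with $G$ quasi-trivial and $H$ connected \cite[Lemme 1.5]{CTK}. Hence the first two conditions of Theorem \ref{thm1} are equivalent. We denote them by (Surj), and we denote their restriction to the spaces $SL_n/H$ by (Surj$_0$).

\begin{cor}\label{cor:crit}
The field $K$ satisfies \emph{(Surj)} if and only if, for every homomorphism $f:H\to G$ of reductive groups with $G$ quasi-trivial and every flasque resolution $H^{\tor}\to S_0$, the map
$$\ker\bigl(f_*:\Hh^1(K,H)\to\Hh^1(K,G)\bigr)\longrightarrow\Hh^1(K,S_0)$$
is surjective. It satisfies \emph{(Surj$_0$)} if and only if this holds for $G=1$. Both properties pass to finite extensions.
\end{cor}

\begin{proof}
For $X=G/H$, the image of $X(K)$ in $\Hh^1(K,H)$ is the kernel of the map to $\Hh^1(K,G)$. For the direct implications, embed $H$ in $G\times SL_n$. For the converse implications, replace $H$ by a Levi subgroup and $G$ by its maximal reductive quotient, and use that torsors under unipotent groups are trivial. The last claim follows by Weil restriction, which preserves flasque tori and quasi-trivial groups.
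\end{proof}

\subsection{Localisation at the orderings}\label{sub:orderings}

We follow Scheiderer \cite{Sch94,Sch96}. The space $\Omega_K$ is profinite, with topology generated by the sets $\{c<0\}$ for $c\in K^*$. For a finite étale $K$-algebra $L$, the map $\Omega_L\to\Omega_K$ is a local homeomorphism.

Let $A$ be a linear $K$-group and $q\geq1$, with $A$ commutative if $q>1$. The sets $\Hh^q(K_\xi,A)$ are the stalks of a sheaf $\cH^q(A)$ on $\Omega_K$. Its sections are the locally constant families, that is, those given locally by a class in some $\Hh^q(L,A)$ and a local section of $\Omega_L\to\Omega_K$. We write $\Hh^q_\infty(K,A)$ for the global sections, and
$$\loc:\Hh^q(K,A)\longrightarrow\Hh^q_\infty(K,A)$$
for the natural map. Classes in its kernel are \emph{locally trivial}. For a torus $T$ we define $\widehat{\Hh}{}^0_\infty(K,T)$ in the same way, from the quotients of the groups $T(K_\xi)$ by the norms from $K_\xi(i)$. These constructions are compatible with connecting maps, twisting and Weil restriction.

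Every open cover of $\Omega_K$ is refined by a finite partition into open sets. Therefore, \emph{a global section lifts along a morphism of sheaves as soon as all its germs lift}. We use this without further comment.

The next two lemmas are in the spirit of \cite{Sch94,Sch96}. We include the short proofs.

\begin{lemma}\label{lem:approx}
Assume \emph{(SAP)}. Let $T$ be a torus, and let $1\to A\to S_0\to P\to1$ be a flasque resolution of a group of multiplicative type. The following maps are surjective:
$$T(K)\to\widehat{\Hh}{}^0_\infty(K,T),\qquad P(K)\to\Hh^1_\infty(K,A),\qquad \Hh^q(K,A)\to\Hh^q_\infty(K,A)\quad(q=1,2).$$
\end{lemma}

\begin{proof}
We may assume that $K$ is real. For quasi-trivial $T$ the first claim is (SAP). In general $T$ is the quotient of a quasi-trivial torus by a flasque one \cite[Lemme 3]{CTS77}. Flasque tori over $K_\xi$ are quasi-trivial, so they have trivial $\Hh^1$. This gives the first two claims, and hence the case $q=1$. The case $q=2$ follows by dimension shifting along $A\subset R_{K(i)/K}A$, since $\cH^2(R_{K(i)/K}A)=0$.
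\end{proof}

\begin{lemma}\label{lem:H3}
Assume \emph{(CD)} and \emph{(SAP)}. If $A$ is a finite Galois module, every locally trivial $c\in\Hh^3(K,A)$ is zero.
\end{lemma}

\begin{proof}
We may assume that $K$ is real. By compactness, $c$ dies over a finite étale algebra $L$ such that $\Omega_L\to\Omega_K$ is onto. Choose $y\in L^*$ negative exactly on the image of a continuous section. Then $N_{L/K}(y)$ is negative at every ordering, so $K'=K(\sqrt{N_{L/K}(y)})$ is non-real.

Let $\chi_y\in\Hh^2(L,\Z)$ and $\chi\in\Hh^2(K,\Z)$ be the quadratic characters attached to $y$ and to its norm. Then $c\cup\chi=\mathrm{cor}(c_L\cup\chi_y)=0$. Up to sign, cup product with $\chi$ is the double connecting map of
$$0\to A\to R_{K'/K}A\to R_{K'/K}A\to A\to0.$$
It is injective on $\Hh^3(K,A)$, because $\Hh^3(K',A)=\Hh^4(K',A)=0$.
\end{proof}

\subsection{Lifting from the maximal toric quotient}

Let $H$ be reductive with centre $C$, and put $A=C\cap H^{\sss}$. The isogenies $H^{\sss}\to H^{\ad}$ and $C\to H^{\tor}$ have kernel $A$ and give connecting maps
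$$\delta:\Hh^1(K,H^{\ad})\to\Hh^2(K,A),\qquad \partial:\Hh^1(K,H^{\tor})\to\Hh^2(K,A).$$
We also write $\delta$ for the connecting map of other central isogenies. Twisting by a class $\beta$ translates $\delta$ by $\delta\beta$.

\begin{lemma}\label{lem:lift}
A pair $(\beta,a)\in\Hh^1(K,H^{\ad})\times\Hh^1(K,H^{\tor})$ lifts to $\Hh^1(K,H)$ if and only if $\delta\beta+\partial a=0$. In that case, if \emph{(SAP)} holds, every $\sigma\in\Hh^1_\infty(K,H)$ above $\loc(\beta,a)$ is the localisation of a lift.
\end{lemma}

\begin{proof}
The central extension $1\to A\to H\to H^{\ad}\times H^{\tor}\to1$ has connecting map $\delta+\partial$. Over any field, $\Hh^1(-,A)$ acts transitively on the lifts of a given pair. So the second claim follows from Lemma \ref{lem:approx}.
\end{proof}

\begin{lemma}\label{lem:kernel}
Assume \emph{(SAP)}, and suppose that all locally trivial classes in $\Hh^1(K,H^{\sss})$ are trivial. Then a locally trivial class in $\Hh^1(K,H)$ with trivial image in $\Hh^1(K,H^{\tor})$ is trivial.
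\end{lemma}

\begin{proof}
The class comes from some $\theta\in\Hh^1(K,H^{\sss})$. Over any field, the fibres of $\Hh^1(-,H^{\sss})\to\Hh^1(-,H)$ are the orbits of the group of rational points of $H^{\tor}$, which acts through its connecting map to $\Hh^1(-,A)$. Over $K_\xi$ this map kills norms. By Lemma \ref{lem:approx}, the $H^{\tor}(K)$-orbit of $\theta$ contains a locally trivial class, hence the trivial class.
\end{proof}

Our stabilizers are modelled on those of \cite{Pi1}.

\begin{constr}\label{constr}
Let $1\to A\to C\to T\to1$ be an isogeny of tori. Let $D$ be a simply connected group with centre $Z$, and let $Z\to A$ be a surjection. Put
$$H=(D\times C)/Z,$$
with $Z$ embedded antidiagonally. This is a reductive group with centre $C$, and $H^{\ad}=D/Z$, $H^{\tor}=T$. By Lemma \ref{lem:lift}, if $\eta\in\Hh^1(K,H)$ has image $(\beta,a)$, then $-\partial a$ is the image of $\beta$ under
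$$\Hh^1(K,D/Z)\longrightarrow\Hh^2(K,Z)\longrightarrow\Hh^2(K,A).$$
\end{constr}

\begin{oss}\label{oss:data}
Every finite commutative $K$-group $A$ is a quotient of the centre of some $D=R_{L/K}(SL_n)^r$. Also, every $\alpha\in\Hh^2(K,A)$ has the form $\partial a$ for some isogeny as above. Indeed, embed $A$ in a torus $C_0$, and take $C=R_{L/K}(C_{0,L})$ for a finite extension $L$ that kills $\alpha$.
\end{oss}

\section{Construction of the flasque torus}\label{sec:flasque}

In this section we prove Theorem \ref{thm4}. One implication is clear, since flasque tori have trivial $\Hh^1$ over real closed fields. For the other, fix a locally trivial $a\in\Hh^1(K,T)$ and put $M=T_*$. We first represent $a$ on a well-chosen finite quotient of $\Gamma_K$. We then replace roots of unity by a lattice and take a flasque resolution of that lattice.

We denote by $n_p$ the largest power of the prime $p$ dividing $n$.

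\begin{lemma}\label{lem:quotient}
There exist an integer $n$, a finite quotient $\Gamma$ of $\Gamma_K$ through which the actions on $M$ and $\mu_n$ factor, a cocycle $c:\Gamma\to M\otimes\mu_n=T[n]$ representing $a$, and a normal subgroup $\Theta\subset\Gamma$, such that:
\begin{itemize}
\item $\Theta$ acts trivially on $M$ and $\mu_n$, and $c$ factors through $\Gamma/\Theta$;
\item for every prime $p$ and every $p$-subgroup $\Lambda\subset\Gamma$, either $c|_\Lambda$ is a coboundary or $n_p$ divides $|\Lambda\cap\Theta|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m$ kills $a$, then $a$ is represented by a cocycle $c:\Gamma_K\to T[m]$. Put $n=2m$. Let $\tau\in\Gamma_K$ be an involution. Its fixed field is real closed, so $c_\tau=\tau(t)/t$ for some $t\in T(\overline K)$. Write $t=r^2$ and $t'=r/\tau(r)$. Then $\tau(t')/t'=t'^{-2}=c_\tau$, so $t'\in T[n]$. Thus $c$, viewed in $T[n]$, is a coboundary on every subgroup of order $2$.

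Let $\Pi_0\subset\Gamma_K$ be an open normal subgroup that acts trivially on $M$ and $\mu_n$ and on which $c$ vanishes. For an open normal subgroup $\Pi$ of $\Gamma_K$ contained in $\Pi_0$, put $\Gamma=\Gamma_K/\Pi$ and $\Theta=\Pi_0/\Pi$. Let $\mathcal B_\Pi$ be the finite set of pairs $(p,\Lambda)$ that violate the second condition.

Whether $c|_\Lambda$ is a coboundary depends only on the image of $\Lambda$ in $\Gamma_K/\Pi_0$. Passing to a smaller quotient replaces $|\Lambda\cap\Theta|$ by a divisor. Hence the sets $\mathcal B_\Pi$ form an inverse system under taking images. Suppose that none is empty. A point of the inverse limit then gives a closed subgroup of $\Gamma_K$, of order at most $n[\Gamma_K:\Pi_0]$, on which $c$ is not a coboundary. By the Artin--Schreier theorem this subgroup has order at most $2$, a contradiction.
\end{proof}

Choose an injective homomorphism $\iota:\mu_n\to\Q/\Z$ of abelian groups. The formula $\zeta\mapsto\sum_{g}\iota(g^{-1}\zeta)g$ embeds the $\Gamma$-module $\mu_n$ in $\Q[\Gamma]/\Z[\Gamma]$. Its preimage in $\Q[\Gamma]$ is a $\Gamma$-lattice $N$, and we have an exact sequence
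$$0\longrightarrow\Z[\Gamma]\longrightarrow N\longrightarrow\mu_n\longrightarrow0.$$
The module $M\otimes\Z[\Gamma]$ is induced, so $\Hh^1(\Lambda,M\otimes N)\to\Hh^1(\Lambda,M\otimes\mu_n)$ is bijective for all subgroups $\Lambda\subset\Gamma$. In particular, $c$ lifts to a cocycle $\tilde c:\Gamma\to M\otimes N$.

\begin{lemma}\label{lem:functional}
For every subgroup $\Lambda\subset\Gamma$ and every $\Lambda$-invariant homomorphism $\phi:N\to\Z$, the image of $[\tilde c|_\Lambda]$ under $1\otimes\phi$ is zero in $\Hh^1(\Lambda,M)$.
\end{lemma}

\begin{proof}
By restriction to Sylow subgroups, we may assume that $\Lambda$ is a $p$-group. If $c|_\Lambda$ is a coboundary, so is $\tilde c|_\Lambda$. We may therefore assume that $n_p$ divides $|\Lambda\cap\Theta|$.

The dual of $\Z[\Gamma]$ is a free $\Z[\Lambda]$-module, so its invariant elements are norms. Hence $\phi=\sum_{g\in\Lambda}g\psi$ for a homomorphism $\psi:N\to\Q$ that is integral on $\Z[\Gamma]$. Denote by $\langle\ ,\ \rangle$ the equivariant pairing $\Hom(N,\Q)\times(M\otimes N)\to M\otimes\Q$, and set
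$$x=\sum_{g\in\Lambda}\langle g\psi,\tilde c_g\rangle.$$
For $h\in\Lambda$, the cocycle relation gives
\begin{equation}\label{eq:cob}
hx=\sum_{g\in\Lambda}\langle hg\psi,\tilde c_{hg}-\tilde c_h\rangle=x-\langle\phi,\tilde c_h\rangle.
\end{equation}
Let $\overline\psi:\mu_n\to\Q/\Z$ be induced by $\psi$. Modulo $M$, the summand of $x$ indexed by $g$ is $\langle g\overline\psi,c_g\rangle$. It is killed by $n$ and depends only on $g$ modulo $\Theta$. So the class of $x$ modulo $M$ is $|\Lambda\cap\Theta|$ times an element killed by $n$, whence $(n/n_p)x\in M$. By \eqref{eq:cob}, the class in the statement is killed by $n/n_p$. It is also killed by a power of $p$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \cite[Lemme 3]{CTS77} there is an exact sequence of $\Gamma$-lattices
$$0\longrightarrow N\longrightarrow\bigoplus_j\Z[\Gamma/\Lambda_j]\longrightarrow\widehat F\longrightarrow0,$$
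where $F$ is a flasque $K$-torus. Tensor it with $M$. By Shapiro's lemma, the first cohomology of the middle term is $\bigoplus_j\Hh^1(\Lambda_j,M)$. The components of the image of $[\tilde c]$ have the form considered in Lemma \ref{lem:functional}, so they vanish. Thus $[\tilde c]$ is the boundary of some
$$f\in(M\otimes\widehat F)^\Gamma=\Hom_K(F,T).$$
Let $e\in\Hh^1(\Gamma,F_*\otimes N)$ be the boundary of the identity of $F$. By functoriality $f_*e=[\tilde c]$. The image of $e$ under $F_*\otimes N\to F_*\otimes\mu_n\subset F(\overline K)$ is therefore a class in $\Hh^1(K,F)$ that maps to $a$.
\end{proof}

\section{Sufficient conditions for surjectivity}\label{sec:suff}

We first show that (PI) makes $\delta$ surjective for simply connected groups. We then lift classes with Lemma \ref{lem:lift}, keeping them locally trivial at each stage.

\subsection{The connecting map when period equals index}

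For semi-simple groups in cohomological dimension $2$, the following is due to Colliot-Thélène, Gille and Parimala \cite[Theorem 2.1]{CTGP}. We need it over real fields too.

\begin{prop}\label{prop:delta}
Assume \emph{(PI)}. Let $D$ be reductive with $D^{\sss}$ simply connected, and let $Z\subset D$ be a finite central subgroup. Every $\alpha\in\Hh^2(K,Z)$ that dies in $\Hh^2(K,D^{\tor})$ lies in the image of $\delta:\Hh^1(K,D/Z)\to\Hh^2(K,Z)$.
\end{prop}

\begin{proof}
Suppose first that the statement holds for $D^{\sss}$ and its full centre $A$. Let $C$ be the centre of $D$. The image of $\alpha$ in $\Hh^2(K,C)$ comes from $\Hh^2(K,A)$, so it is the boundary of a class in $\Hh^1(K,D/C)$. Since $\alpha$ dies in $\Hh^2(K,C/Z)$, that class lifts to some $\beta\in\Hh^1(K,D/Z)$. Now $\alpha-\delta\beta$ dies in $\Hh^2(K,C)$, so it is the boundary of some $c\in\Hh^1(K,C/Z)$. Then $\delta(c\cdot\beta)=\alpha$.

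We argue by induction on $\dim D^{\sss}$, over all finite extensions of $K$ at once. By the above, Shapiro's lemma and twisting, we may assume that $D$ is simply connected, absolutely almost simple and quasi-split, with centre $Z$.
\begin{itemize}
\item Suppose that $D$ is not of type $A$. The highest short root is then a fundamental weight, fixed by all diagram automorphisms. Deleting its vertex gives a proper Levi $K$-subgroup, whose derived group is simply connected and is the kernel of this weight. The derived group thus contains $Z$, and induction applies.

\item For $D=SL_n$ the claim is (PI).

\item Let $D$ be a special unitary group in $n$ variables for $L=K(\sqrt d)$, with $n$ odd. Then $\Hh^2(K,Z)$ is the kernel of the corestriction $\Br(L)[n]\to\Br(K)[n]$. By (PI), $\alpha$ is the class of an $L$-algebra of degree $n$. Its corestriction is trivial, so it has an $L/K$-involution \cite[Theorem 3.1]{KMRT}. The algebra with this involution defines the required class in $\Hh^1(K,D/Z)$.

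\item Finally, let $D=SU(h)$, with $h$ hyperbolic of rank $2m$ over $L=K(\sqrt d)$. Consider the image of $\alpha$ under $Z\to\mu_2$, $z\mapsto z^m$. By (PI) it is split by a quadratic étale algebra, which we write as $K[\sqrt{de}]$. Put $E=K[\sqrt e]$, and let $h_1=\sqrt e\,\langle1,\dots,1\rangle$, a hermitian form of rank $m$ over $L\otimes_K E$. Its trace to $L$ vanishes on $L^m$, so it is isometric to $h$. Set
$$D_1=D\cap R_{E/K}U(h_1).$$
Let $U_b$ denote the norm one torus of $K[\sqrt b]$. The determinant makes $D_1$ an extension of $\ker(N:R_{E/K}U_d\to U_d)\simeq U_{de}$ by $R_{E/K}SU(h_1)$. The group $D_1$ contains $Z$, which maps to $\mu_2\subset U_{de}$ by $z\mapsto z^m$. By Hilbert 90, $\Hh^2(K,U_{de})$ injects into $\Br(K[\sqrt{de}])$. Hence $\alpha$ dies in $\Hh^2(K,D_1^{\tor})$, and induction applies to $D_1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{prop:suff}
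Conditions \emph{(CD)}, \emph{(PI)} and \emph{(SAP)} imply \emph{(Surj$_0$)}. Virtually good fields satisfy \emph{(Surj)}.
\end{prop}

\begin{proof}
Note that (HP) implies (SAP). Indeed, for the Weil restriction of $SL_1((-1,-1)_L)$, the map $\loc$ is induced by the sign map on $L^*$. So (CD), (PI) and (SAP) hold in both cases.

Take $f:H\to G$ and $S_0$ as in Corollary \ref{cor:crit}, and let $s\in\Hh^1(K,S_0)$. By Hilbert 90, $s$ lifts to $a\in\Hh^1(K,H^{\tor})$. By Lemma \ref{lem:approx} we can change $a$ by an element of $P(K)$ to make it locally trivial. Let $D$ be the simply connected cover of $H^{\sss}$, and let
$$1\longrightarrow\mu\longrightarrow Z\longrightarrow A\longrightarrow1$$
be the sequence relating the centres $Z$ of $D$ and $A$ of $H^{\sss}$. The image of $\partial a$ in $\Hh^3(K,\mu)$ is locally trivial, hence zero by Lemma \ref{lem:H3}. So $-\partial a$ lifts to $\alpha\in\Hh^2(K,Z)$. By Lemma \ref{lem:approx} for $\Hh^2(K,\mu)$, we can take $\alpha$ locally trivial. By Proposition \ref{prop:delta}, $\alpha=\delta\beta$ for some $\beta\in\Hh^1(K,H^{\ad})$. The pair $(\beta,a)$ lifts to $\Hh^1(K,H)$ by Lemma \ref{lem:lift}. This proves (Surj$_0$).

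Now assume (HP). Over $K$ and over each $K_\xi$, the fibre of $\delta$ above $\alpha$ is the image of the first cohomology of the twisted group ${}_\beta D$. Since $\alpha$ is locally trivial, the trivial section of $\cH^1(H^{\ad})$ comes from $\Hh^1_\infty(K,{}_\beta D)$, hence from $\Hh^1(K,{}_\beta D)$. We can therefore choose $\beta$ locally trivial. Lemma \ref{lem:lift} then gives a locally trivial lift $\eta$ of $(\beta,a)$. Since $\Hh^1(K,G^{\tor})=0$, Lemma \ref{lem:kernel} for $G$ shows that $f_*\eta$ is trivial.
\end{proof}

\section{Necessary conditions when $G=SL_n$}\label{sec:SL}

In this section $K$ satisfies (Surj$_0$). We deduce (CD), (SAP) and (PI), in this order, which completes the proof of Theorem \ref{thm2}. Since (Surj$_0$) passes to finite extensions, the last two conditions need only be checked over $K$ itself.

\begin{lemma}\label{lem:weak}
If $H$ is reductive, every locally trivial $a\in\Hh^1(K,H^{\tor})$ lifts to $\Hh^1(K,H)$.
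\end{lemma}

\begin{proof}
By Theorem \ref{thm4}, $a$ comes from a flasque torus $F\to H^{\tor}$. The fibre product $H'=H\times_{H^{\tor}}F$ is an extension of $F$ by $H^{\sss}$, so it is reductive with maximal toric quotient $F$. By Corollary \ref{cor:crit} with $S_0=F$, the map $\Hh^1(K,H')\to\Hh^1(K,F)$ is onto.
\end{proof}

\subsection{The cohomological dimension}

\begin{prop}
The field $K$ satisfies \emph{(CD)}.
\end{prop}

\begin{proof}
Replace $K$ by $K(i)$, so that all classes are locally trivial. Let $A'\to A$ be a surjection of finite Galois modules, and let $\alpha\in\Hh^2(K,A)$. By Remark \ref{oss:data} we can write $\alpha=-\partial a$ and perform Construction \ref{constr} with $Z\to A$ factoring through $A'$. By Lemma \ref{lem:weak}, $a$ lifts to $\Hh^1(K,H)$, so $\alpha$ lifts to $\Hh^2(K,A')$.

It follows that $\Hh^3(K,\mu)\to\Hh^3(K,A')$ is injective for every inclusion $\mu\subset A'$ of finite modules. Each class in $\Hh^3(K,\mu)$ dies in some $A'=R_{L/K}\mu$, so $\Hh^3(K,\mu)=0$.
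\end{proof}

\subsection{The strong approximation property}

\begin{prop}
The field $K$ satisfies \emph{(SAP)}.
\end{prop}

\begin{proof}
We may assume that $K$ is real. Let $1\to T\to S_0\to P\to1$ be a flasque resolution of a torus. We first prove:
\begin{itemize}
\item[$(*)$] every class in $\Hh^1(K,T)$ is the sum of a locally trivial class and a class coming from $P(K)$.
\end{itemize}
Apply Construction \ref{constr} to the squaring map of $T$, with $Z\to A=T[2]$ factoring through the norm $R_{K(i)/K}A\to A$. If $a\in\Hh^1(K,T)$ lifts to $H$, then $\partial a$ is a corestriction from $K(i)$, so it is locally trivial. Since $2$ kills $\Hh^1(K_\xi,T)$, the map $\partial$ is injective over $K_\xi$, and $a$ is locally trivial. By (Surj$_0$), such classes $a$ map onto $\Hh^1(K,S_0)$. This proves $(*)$.

The sets $\{c<0\}$ generate the topology of $\Omega_K$ and are stable under complement and symmetric difference. It is therefore enough to show that $\{x>0,\ y>0\}$ is such a set for all $x,y\in K^*$. This is immediate if $-1,x,y$ are dependent modulo squares. Otherwise put
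$$E=K(i,\sqrt x,\sqrt y),\qquad\Gamma=\Gal(E/K)\simeq(\Z/2\Z)^3.$$
Let $T_1\subset R_{E/K}\Gm$ be the preimage of $\Gm\subset R_{K(i)/K}\Gm$ under $N_{E/K(i)}$. It is a torus, and $N_{E/K(i)}$ defines a character $\nu:T_1\to\Gm$ with $\nu^2=N_{E/K}$. Choose an exact sequence of tori
$$1\longrightarrow T\longrightarrow Q\longrightarrow T_1\longrightarrow1,\qquad Q=(R_{E/K}\Gm)^r.$$
Then $\Hh^1(K,T)$ is the cokernel of $Q(K)\to T_1(K)$, and likewise over $K_\xi$. The group $Q(K_\xi)$ is divisible, so the sign of $\nu(z)$ at $\xi$ depends only on the class of $z$ in $\Hh^1(K_\xi,T)$. The point $z=1+i\in T_1(K)$ has $\nu(z)=-4$.

Take a flasque resolution of $T$ split by $E$. Since $\widehat Q$ is a free $\Z[\Gamma]$-module, $T\to Q$ extends to $S_0$. This induces $g:P\to T_1$, compatible with the connecting maps to $\Hh^1(K,T)$. Applying $(*)$ to the class of $z$, we find $u\in P(K)$ such that $\nu g(u)$ is negative at every ordering.

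The torus $P$ is a product of factors $R_{L/K}\Gm$, with $L=E^\Lambda$ for subgroups $\Lambda\subset\Gamma$. On such a factor $\nu g=N_{L/K}^m$. Here $2m$ is the augmentation of a $\Lambda$-invariant element of $(T_1)_*\subset\Z[\Gamma]$, so $|\Lambda|$ divides $2m$. The factor contributes a negative sign only if $m$ is odd and $L$ is real. In that case $|\Lambda|\le2$, so $L$ is one of the four fields
$$L_e=K(\sqrt{e_1x},\sqrt{e_2y}),\qquad e\in\{\pm1\}^2.$$
Hence there are $u_e\in L_e^*$ such that $\prod_eN_{L_e/K}(u_e)$ is negative everywhere. The four sets $\{e_1x>0,\ e_2y>0\}$ partition $\Omega_K$, and $N_{L_e/K}(u_e)$ is positive outside the set indexed by $e$. It is therefore negative exactly on that set.
\end{proof}

\subsection{Period and index}

\begin{lemma}\label{lem:boundary}
Let $D$ be simply connected with centre $Z$. Every locally trivial $\alpha\in\Hh^2(K,Z)$ equals $\delta\beta$ for some $\beta\in\Hh^1(K,D/Z)$.
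\end{lemma}

\begin{proof}
Write $\alpha=-\partial a$ for an isogeny of tori $C\to T$ with kernel $Z$. The section $\loc(a)$ comes from $\Hh^1_\infty(K,C)$, so by Lemma \ref{lem:approx} we can choose $a$ locally trivial. Form $H=(D\times C)/Z$, and lift $a$ to $\eta\in\Hh^1(K,H)$ by Lemma \ref{lem:weak}. Take for $\beta$ the image of $\eta$.
\end{proof}

\begin{prop}\label{prop:PI}
The field $K$ satisfies \emph{(PI)}.
\end{prop}

\begin{proof}
Let $\alpha\in\Br(K)$ have period $n$. If $n$ is odd, put $B=M_n(K)$. If $n$ is even, choose $c\in K^*$ negative exactly at the orderings where $\alpha$ is non-zero, and put $B=M_{n/2}((-1,c)_K)$. In both cases $\alpha-[B]\in\Hh^2(K,\mu_n)$ is locally trivial. By Lemma \ref{lem:boundary} for $SL_1(B)$, it equals $[B']-[B]$ for an algebra $B'$ of degree $n$. So the index of $\alpha$ divides $n$.
\end{proof}

\begin{oss}
Suppose that a field $K$ with $\mathrm{cd}(K)\le2$ has an algebra of period $n$ and larger index. The above proofs produce an extension $H'$ of a flasque torus $F$ by $SL_n$ such that $\Hh^1(K,H')\to\Hh^1(K,F)$ is not onto. This map is injective, because reduced norms over $K$ are surjective by the Merkurjev--Suslin theorem. So for $X=SL_N/H'$ the map $X(K)/R\to\Hh^1(K,S)$ is injective and not surjective. The conclusion of \cite[Theorem 1]{Pi1} thus holds over every such field.
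\end{oss}

\section{Necessity of the Hasse principle}\label{sec:HP}

In this section $K$ satisfies (Surj), hence also (CD), (PI) and (SAP). It remains to prove (HP). We first strengthen Lemma \ref{lem:weak}, and then treat the surjectivity and the injectivity of $\loc$ in turn.

\subsection{Locally trivial lifts}

The following lemma holds over any field of characteristic zero.

\begin{lemma}\label{lem:detect}
Every reductive $K$-group $H$ has a homomorphism to a simply connected $K$-group $G_1$ such that $\Hh^1(K_\xi,H)\to\Hh^1(K_\xi,G_1)$ has trivial kernel for all $\xi\in\Omega_K$.
\end{lemma}

\begin{proof}
Suppose first that $K=\mathbb R$, and let $\tau$ be complex conjugation. As $\Hh^1(\mathbb R,H)$ is finite, it suffices to treat one non-trivial class and then take a product. Let $\widetilde U$ be a maximal compact subgroup of $H(\mathbb C)\rtimes\langle\tau\rangle$ containing $\tau$. Then $H_{\mathbb C}$ is the complexification of $U=\widetilde U\cap H(\mathbb C)$.

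Cohomology classes $[u]$ correspond to $H(\mathbb C)$-conjugacy classes of involutions $u\tau$. By the conjugacy of maximal compact subgroups, our class is represented by some $u\in U$, and $u\tau$ is not conjugate to $\tau$ in $\widetilde U$. Characters of a compact group separate conjugacy classes. So there is a unitary representation $\rho$ of $\widetilde U$ such that the hermitian involutions $J=\rho(\tau)$ and $\rho(u)J$ have different traces, that is, different signatures. Replacing $\rho$ by $\rho\oplus\overline\rho$, we may assume $\det\rho|_U=1$.

The complexification of $\rho|_U$ intertwines $\tau$ with $g\mapsto J(g^*)^{-1}J$. It thus defines a homomorphism $H\to SU(J)$ over $\mathbb R$. Twisting the form $J$ by the image of $[u]$ gives the form $\rho(u)J$, so this image is non-trivial.

In general, fix $\xi$. The group $H_{K_\xi}$ is defined over the real algebraic numbers, and triviality of the kernel is a first-order condition on the coefficients of the homomorphism. By Tarski's principle, a suitable homomorphism exists over $K_\xi$. It descends to $H_L\to G'$ over a finite extension $L\subset K_\xi$ of $K$. By quantifier elimination, it remains suitable at all orderings of $L$ near the given one. Hence $H\to R_{L/K}G'$ works in a neighbourhood of $\xi$. By compactness, a finite product of such homomorphisms works everywhere.
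\end{proof}

\begin{prop}\label{prop:strong}
Let $f:H\to G$ be a homomorphism of reductive groups with $G$ quasi-trivial. Every locally trivial class in $\Hh^1(K,H^{\tor})$ lifts to a locally trivial class in $\ker f_*$. Consequently, the class $\beta$ in Lemma \ref{lem:boundary} can be chosen locally trivial.
\end{prop}

\begin{proof}
Form $H'$ as in the proof of Lemma \ref{lem:weak}, and choose $H'\to G_1$ by Lemma \ref{lem:detect}. The first claim follows from Corollary \ref{cor:crit} for $H'\to G\times G_1$. For the second, take $\eta$ locally trivial in the proof of Lemma \ref{lem:boundary}.
\end{proof}

\begin{prop}\label{prop:nonreal}
If $K$ is non-real, then $K$ is good.
\end{prop}

\begin{proof}
We know that $\mathrm{cd}(K)\le2$ and that (PI) holds. Under these conditions, torsors under simply connected groups without factors of type $E_8$ are trivial \cite[Theorem 1.2]{CTGP}. Let $G$ be split of type $E_8$. By Steinberg's theorem \cite[Theorem 11.1]{St65}, every class in $\Hh^1(K,G)$ comes from a maximal torus $T\subset G$. Proposition \ref{prop:strong} for $T\to G$ shows that the class is trivial. Since $G=\mathrm{Aut}(G)$, there are no other forms of $E_8$. The same argument applies over all finite extensions of $K$, and Shapiro's lemma concludes.
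\end{proof}

For the rest of the section we assume that $K$ is real.

\subsection{Surjectivity of the localisation map}

We use a classical device from the proof of the Hasse principle over number fields (see \cite[Chapter 6]{PR}). The type of a parabolic subgroup is the set of simple roots of its Levi subgroup. We call a type \emph{symmetric} if it is stable under all automorphisms of the Dynkin diagram.

\begin{lemma}\label{lem:levi}
Let $k'/k$ be a quadratic extension of fields of characteristic zero, and let $G$ be a reductive $k$-group. A parabolic subgroup of $G_{k'}$ of symmetric type can be replaced by one of the same type that is opposite to its Galois conjugate. If a parabolic subgroup $\cP\subset G_{k'}$ is opposite to its conjugate $\overline\cP$, then $\cP\cap\overline\cP$ descends to a $k$-subgroup $M$, and every class in $\Hh^1(k,G)$ that dies over $k'$ comes from $\Hh^1(k,M)$.
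\end{lemma}

\begin{proof}
The variety $V=R_{k'/k}(G_{k'}/\cP)$ is rational, so its $k$-points are dense. Geometrically it parametrises pairs of parabolic subgroups. The opposite pairs form an open subset, which is non-empty if the type is symmetric. This proves the first claim.

If $\cP$ is opposite to $\overline\cP$, this open subset is $G/M$. Twisting $V$ by a cocycle that dies over $k'$ gives a variety isomorphic to $V$. So the twist of $G/M$ has a $k$-point, which means that the class comes from $M$.
\end{proof}

\begin{prop}\label{prop:locsurj}
If $M$ is reductive and $M^{\sss}$ is simply connected, then $\Hh^1(K,M)\to\Hh^1_\infty(K,M)$ is surjective.
\end{prop}

\begin{proof}
We first show that $\loc$ is onto for $M^{\ad}$. By twisting, we may assume that this group is quasi-split. Lemma \ref{lem:levi}, for Borel subgroups over $K(i)$, gives a maximal $K$-torus $T\subset M^{\ad}$. The same lemma over $K_\xi$ shows that $\Hh^1(K_\xi,T)\to\Hh^1(K_\xi,M^{\ad})$ is onto for all $\xi$. We conclude by Lemma \ref{lem:approx} for $T$.

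Now let $\sigma\in\Hh^1_\infty(K,M)$. Its images in $M^{\ad}$ and $M^{\tor}$ are the localisations of global classes $\beta$ and $a$, and $\delta\beta+\partial a$ is locally trivial. Apply the last assertion of Proposition \ref{prop:strong} to the group ${}_\beta M^{\sss}$ and the class $-\delta\beta-\partial a$. Untwisting, we get $\beta'$ with $\loc(\beta')=\loc(\beta)$ and $\delta\beta'+\partial a=0$. Lemma \ref{lem:lift} concludes.
\end{proof}

\subsection{Injectivity of the localisation map}

For exceptional groups we reduce the structure group by Lemma \ref{lem:levi}. The parabolic subgroup must lie in two larger proper ones, which will serve to correct the reduction at the orderings.

\begin{lemma}\label{lem:types}
Let $G$ be simply connected and absolutely almost simple, of type $E_6$, $E_7$, $E_8$ or trialitarian $D_4$, with set of simple roots $\Delta$. There are a non-real quadratic extension $K'/K$ and symmetric types $J_1,J_2\subsetneq\Delta$, with $J_1\cup J_2=\Delta$, such that $G_{K'}$ has a parabolic subgroup of type $J_1\cap J_2$.
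\end{lemma}

\begin{proof}
Write $G={}_\beta G_0$, where $G_0$ is quasi-split with centre $Z$ and $\beta\in\Hh^1(K,G_0/Z)$. Every non-real quadratic extension $K'$ is good by Proposition \ref{prop:nonreal}. So, by twisting, $\delta$ is injective on $\Hh^1(K',G_0/Z)$.

In type $E$, take $K'=K(i)$. Choose two vertices that are fixed by the diagram automorphisms and whose fundamental weights lie in the root lattice. In Bourbaki's numbering, one can take $2,4$ for $E_6$, and $1,3$ for $E_7$ and $E_8$. Let $J_1$ and $J_2$ be their respective complements. The derived group $D$ of the standard Levi subgroup of $G_0$ of type $J_1\cap J_2$ contains $Z$. By Proposition \ref{prop:delta} and the injectivity of $\delta$, the class $\beta_{K'}$ comes from $D/Z$. This gives the parabolic subgroup.

In type $D_4$, let $J_1$ consist of the central vertex and $J_2$ of the other three. It suffices to find a non-real quadratic extension that kills $\delta\beta$, since $G$ then becomes quasi-split. Here $Z=\ker(N:R_{L/K}\mu_2\to\mu_2)$ for a cubic extension $L/K$. By (PI), $\delta\beta$ is the class of a quaternion $L$-algebra with trivial corestriction. Such an algebra has the form $(a,b)_L$ with $a\in K^*$ and $b\in L^*$ \cite[Proposition 43.9]{KMRT}.

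By (SAP), we may multiply $b$ by a norm from $L[\sqrt a]$ so that $b>0$ at all orderings of $L$ where $a>0$. Consider the $K$-torus
$$T=\bigl\{y\in R_{L[\sqrt b]/K}\Gm\ :\ N_{L[\sqrt b]/L}(y)\in\Gm\bigr\}.$$
If $a>0$ at $\xi$, then $b$ is a square in $L\otimes_K K_\xi$, so the norm $T(K_\xi)\to K_\xi^*$ is onto. By Lemma \ref{lem:approx}, some point of $T(K)$ has a norm $c\in K^*$ that is negative exactly where $a>0$. Then $(a,b)_L\simeq(ac,b)_L$, and $ac$ is negative everywhere. Take $K'=K(\sqrt{ac})$.
\end{proof}

\begin{prop}\label{prop:locinj}
If $G$ is simply connected, every locally trivial $\gamma\in\Hh^1(K,G)$ is trivial.
\end{prop}

\begin{proof}
We use induction on $\dim G$, for all fields satisfying (Surj) at once. Non-real fields are covered by Proposition \ref{prop:nonreal}. By Shapiro's lemma we may assume that $G$ is absolutely almost simple. For groups of classical type, $G_2$ or $F_4$, Bayer-Fluckiger and Parimala \cite{BP} proved the statement over all perfect fields satisfying (CD). So let $G$, $K'$, $J_1$ and $J_2$ be as in Lemma \ref{lem:types}.

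Choose $\cP\subset G_{K'}$ of type $J_1\cap J_2$, opposite to its conjugate. The parabolic subgroups $\cP_j\supset\cP$ of type $J_j$ are also opposite to their conjugates. By Lemma \ref{lem:levi} we get $K$-subgroups $M\subset M_j\subset G$, for $j=1,2$. Geometrically they are proper Levi subgroups, so their derived groups are simply connected of smaller dimension. Since $K'$ is good, $\gamma$ comes from some $\eta\in\Hh^1(K,M)$. The first two steps make $\eta$ locally trivial.

\smallskip
\emph{Step 1. There is a sequence $\loc(\eta)=\sigma_0,\sigma_1,\dots,\sigma_r=1$ in $\Hh^1_\infty(K,M)$ in which consecutive terms have the same image in $\Hh^1_\infty(K,M_1)$ or in $\Hh^1_\infty(K,M_2)$.}

It suffices to find such a sequence in each stalk. Indeed, it then extends to a neighbourhood, and we can modify $\loc(\eta)$ on one member of a finite open partition at a time.

Fix $\xi$. The field $K_\xi\otimes_KK'$ is algebraically closed; let $\tau$ be its conjugation. Over it, choose a Borel subgroup of $M$ opposite to its conjugate. Together with the unipotent radical of $\cP$, it generates a Borel subgroup $B$ of $G$ opposite to its conjugate. Let $T=B\cap\overline B\subset M_{K_\xi}$. By Lemma \ref{lem:levi}, the germ $\eta_\xi$ comes from some $[z]\in\Hh^1(K_\xi,T)$.

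Since $\tau$ exchanges positive and negative roots, $T$ has no real roots. It therefore contains a maximal anisotropic torus \cite[Proposition 6.70]{Kna}. Let $W$ be the Weyl group of $(G,T)$. Its fixed subgroup $W^\tau$ acts on $\Hh^1(K_\xi,T)$ by $[z]\cdot nT=[n^{-1}z\,\tau(n)]$. For such a torus, Borovoi's theorem \cite{Bor} shows that classes with the same image in $\Hh^1(K_\xi,G)$ lie in one orbit. (Both results are stated over $\mathbb R$, and hold over $K_\xi$ by Tarski's principle.) So some element of $W^\tau$ carries $[z]$ to the trivial class.

The involution $-\tau$ permutes $\Delta$, and $W^\tau$ is generated by the longest elements attached to its orbits \cite[1.32]{St68}. Each orbit lies in $J_1$ or $J_2$. So each generator is represented in some $M_j$, and does not change the image in $\Hh^1(K_\xi,M_j)$. This gives the sequence in the stalk.

\smallskip
\emph{Step 2. If $\sigma\in\Hh^1_\infty(K,M)$ and $\loc(\eta)$ have the same image in $\Hh^1_\infty(K,M_j)$, then $\sigma=\loc(\eta')$ for some $\eta'$ with the same image as $\eta$ in $\Hh^1(K,M_j)$.}

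After twisting $M$ and $M_j$, we may assume that $\eta$ is trivial. Put $D=M_j^{\sss}$ and $M'=M\cap D$. Geometrically $M'$ is a Levi subgroup of $D$, so it is reductive with simply connected derived group, and $D/M'=M_j/M$. Each germ of $\sigma$ is the class of a $K_\xi$-point of this quotient. Hence $\sigma$ lifts to a section $\sigma'$ of $\cH^1(M')$ that is trivial in $\cH^1(D)$. By Proposition \ref{prop:locsurj}, $\sigma'$ comes from a class in $\Hh^1(K,M')$. By induction, this class dies in $\Hh^1(K,D)$. Its image in $\Hh^1(K,M)$ is the required $\eta'$.

\smallskip
\emph{Step 3.} By Steps 1 and 2, we may assume that $\eta$ is locally trivial. By Proposition \ref{prop:strong}, its image in $\Hh^1(K,M^{\tor})$ has a locally trivial lift $\eta_0\in\Hh^1(K,M)$ that dies in $\Hh^1(K,G)$. By induction, Lemma \ref{lem:kernel} applies to the twist of $M$ by $\eta_0$, and it gives $\eta=\eta_0$. So $\gamma$ is trivial.
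\end{proof}

By twisting, Proposition \ref{prop:locinj} shows that $\loc$ is injective for all simply connected groups. With Proposition \ref{prop:locsurj} this gives (HP). In view of Proposition \ref{prop:suff}, Theorem \ref{thm1} is proved.

\section{Examples}\label{sec:examples}

\subsection{Construction of homogeneous spaces with zero evaluation map}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $k'/k$ be a Galois extension of degree $n$ that splits $F$. As a Galois module, $k'(t)^*$ is the direct sum of $k'^*$ and a permutation module. Likewise, $k'((t))^*$ is the direct sum of $k'^*$, $\Z$ and a uniquely divisible module. Since $F$ is flasque, it follows that $\Hh^1(K,F)=\Hh^1(k,F)$.

Put $A=F[n]$ and $L=K(u)$, where $u^n=t$. Apply Construction \ref{constr} to the $n$-th power map of $F_K$, with $Z\to A$ factoring through the norm $R_{L/K}A\to A$. Embed the resulting group $H$ in some $SL_N$, and put $X=SL_N/H$. By Proposition \ref{prop:ev}, $\Hh^1(K,S)\simeq\Hh^1(k,F)$, and it suffices to show that a class $a\in\Hh^1(k,F)$ that lifts to $\Hh^1(K,H)$ is zero.

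For such a class, $(\partial a)_K$ is a corestriction from $L$. This remains true after completion, so we may assume $K=k((t))$. For any uniformiser $\pi$ of $K$ or $L$, every class in the second cohomology of $A$ over that field is uniquely of the form $c+(\pi)\cup\chi$, with $c\in\Hh^2(k,A)$ and $\chi\in\Hh^1(k,\Hom(\mu_n,A))$ (see \cite[Part 1, \S7]{GMS}). By the projection formula,
$$\mathrm{cor}_{L/K}\bigl(c+(u)\cup\chi\bigr)=nc+(\pm t)\cup\chi=(\pm t)\cup\chi.$$
Uniqueness, for $\pi=\pm t$, gives $\partial a=0$ in $\Hh^2(k,A)$. As $n$ kills $\Hh^1(k,F)$, the map $\partial$ is injective, so $a=0$.

Now let $k$ be $l$-adic. Using products and Weil restriction, it suffices to realise each $\Z/m\Z$ over some finite extension of $k$. We may thus assume that $k$ has a Galois extension with group $\Gamma=(\Z/m\Z)^2$. Following \cite[Proposition 1]{CTS77}, define $F$ by an exact sequence
$$0\to F_*\to\Z[\Gamma]^2\to\Z[\Gamma]\to\Z\to0.$$
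For every subgroup $\Lambda$ we have $\Hh^1(\Lambda,F_*)=\widehat{\Hh}{}^{-1}(\Lambda,\Z)=0$, so $F$ is flasque. The Tate--Nakayama isomorphism gives $\Hh^1(k,F)\simeq\widehat{\Hh}{}^{-1}(\Gamma,F_*)\simeq\widehat{\Hh}{}^{-3}(\Gamma,\Z)\simeq\Z/m\Z$.
\end{proof}

\subsection{Some classes of fields}

\begin{cor}
Let $K$ be finitely generated of transcendence degree $d$ over a field $k$. Then \emph{(Surj)} holds:
\begin{itemize}
\item for $k=\Q$ or $k=\Q_l$, if and only if $d=0$;
\item for $k=\mathbb C$, if and only if $d\le2$;
\item for $k=\mathbb R$ and $K$ real, if and only if $d\le1$.
\end{itemize}
Each failure already occurs for a quotient of $SL_n$.
\end{cor}

\begin{proof}
Number fields and $l$-adic fields are virtually good, by class field theory and the theorems of Kneser, Harder and Chernousov \cite[Chapter 6]{PR}. So are complex function fields with $d\le2$, by \cite{dJ,dJHS}. For real function fields with $d\le1$, condition (HP) is Scheiderer's theorem \cite{Sch96}, and (PI) holds because $\Br(K(i))=0$.

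In the other cases (CD) fails, unless $K$ is the function field of a real surface. Local parameters at a smooth real point then embed $K$ in $\mathbb R((x))((y))$. This gives four orderings of $K$, and each element is negative at an even number of them. So (SAP) fails.
\end{proof}

\begin{example}\label{ex:hahn}
Let $K$ be the field of Hahn series over $\mathbb R$ with exponents in $\Z[1/2]^2$, ordered lexicographically. Let $x$ and $y$ be the monomials corresponding to the standard basis. The absolute Galois group of $K(i)$ is $\prod_{p\neq2}\Z_p^2$. Every real finite extension of $K$ has a unique ordering and Brauer group $\Z/2\Z$. Over a non-real finite extension, every Brauer class of period $n$ is a symbol of degree $n$. Hence (CD), (PI) and (SAP) hold, and $K$ satisfies (Surj$_0$).

The division symbol algebra $B=(x,y)_3$ over $K(i)$ has trivial corestriction, so it has a unitary involution $\tau$. If $\loc$ were onto for $SU(B,\tau)$, then some unitary involution of $B$ would be definite at the ordering of $K$. A non-central symmetric element would then generate a cubic extension of $K$ with three orderings, which is impossible. (Similar symbol algebras appear in \cite{Cim}.) Thus $K$ does not satisfy (Surj), and the surjectivity required in (HP) cannot be replaced by (SAP).
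\end{example}

\end{document}
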